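\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\title{The Ramanujan bound for rigidity expanders in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\DEF}[1]{{\em #1\/}}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newenvironment{proof}[1][Proof]%
{\noindent{\bf #1.}\ }%
{\hfill$\Box$\par\bigskip}

\begin{document}

\maketitle

\begin{abstract}
The $d$-dimensional algebraic connectivity of a graph is the best spectral gap
of its stiffness matrix over all placements of the vertices in $\RR^d$.
Lew, Nevo, Peled, and Raz asked how large it can be for large $k$-regular
graphs. For $d=1$ the answer is the Ramanujan value $k-2\sqrt{k-1}$.
We show that for $d=2$ the answer is $k/2-\Theta(\sqrt k)$, and that for graphs
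of large girth it is exactly $k/2-\sqrt{2k-4}$ for every $k\ge32$.
The upper bound is a theorem of Alon-Boppana-Serre type that holds in all
dimensions: if $k\ge16d$ and the girth is large, then a positive proportion of
the eigenvalues of every stiffness matrix are at most
$k/d-2\sqrt{k/d-1}+\varepsilon$. In the plane it is matched by lifts of
frameworks inscribed in a circle. Finally, we show that the girth condition
cannot be dropped. In contrast with the classical case, graphs with triangles
can do strictly better than all graphs of large girth.
\end{abstract}

\bigskip

{\bf Keywords:}
stiffness matrix, algebraic connectivity, rigidity expander, Ramanujan graph,
random lift.

\medskip

{\bf Math.\,Subj.\,Classification:} 05C50, 52C25

\section{Introduction}

The theory of expanders has an exact benchmark. By the theorem of Alon and
Boppana (see \cite{Al,Fr,Ni}), the second smallest Laplacian eigenvalue of a
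large $k$-regular graph is at most $k-2\sqrt{k-1}+o(1)$, and by a theorem of
Serre \cite{Se}, a positive proportion of the eigenvalues lie below any fixed
larger number. The bound is attained by Ramanujan graphs \cite{LPS,MSS}, and
asymptotically by random regular graphs \cite{Fr2}. This paper is about the
corresponding benchmark in rigidity theory.

A \DEF{framework} in $\RR^d$ is a graph $G=(V,E)$ together with a map
$p:V\to\RR^d$. For an edge $e=vw$, let $u_e$ be a unit vector parallel to
$p(v)-p(w)$, or the zero vector if $p(v)=p(w)$. The \DEF{stiffness matrix}
$L(G,p)$ is the matrix of the quadratic form
\begin{equation}
   Q(x)=\sum_{e=vw\in E}\ip{u_e}{x_v-x_w}^2,\qquad x\in(\RR^d)^V .
\label{eq:stiffness}
\end{equation}
This form vanishes on infinitesimal rigid motions, which depend on
$\binom{d+1}2$ parameters. Jord\'an and Tanigawa \cite{JT} defined the
\DEF{$d$-dimensional algebraic connectivity} $a_d(G)$ as the supremum, over all
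$p$, of the $\bigl(\binom{d+1}2+1\bigr)$st smallest eigenvalue of $L(G,p)$. For
$d=1$ it is the usual algebraic connectivity.

Lew, Nevo, Peled, and Raz \cite{LNPR} proved that for every $k\ge2d+1$ there
are arbitrarily large $k$-regular graphs with $a_d$ bounded away from zero.
They called these \DEF{rigidity expanders} and asked how good they can be. In
other words, the problem is to determine
$$
   c_d(k)=\limsup_{|V(G)|\to\infty}a_d(G),
$$
where $G$ runs over $k$-regular graphs. We also consider the number
$c_d^*(k)\le c_d(k)$ obtained when the girth of $G$ is required to tend to
infinity. For $d=1$ both numbers are equal to $k-2\sqrt{k-1}$.

For $d\ge2$, the construction in \cite{LNPR} partitions the vertex set into $d$
classes and reduces the problem to ordinary expanders. For large $k$ it gives a
lower bound of about $k/(2d)$. On the other side there are the inequality
$a_d(G)\le a_1(G)$ (see \cite{JT,LNPR}) and the bound $c_d(k)\le k/d$, which
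follows by taking the trace. We close this gap in the plane.

\begin{theorem}
\label{thm:main}
For every integer $k\ge32$,
$$
   c_2^*(k)=\frac k2-\sqrt{2k-4}
$$
and
$$
   \frac k2-\sqrt{2k-4}\ \le\ c_2(k)\ \le\ \frac k2-\sqrt{k-1}.
$$
\end{theorem}

The value of $c_2^*(k)$ is the Ramanujan value $D-2\sqrt{D-1}$ for the possibly
fractional degree $D=k/2$. The main step is Theorem \ref{thm:ABS}, which gives
the upper bound with $D=k/d$ in every dimension. Its difficulty is that the
edges at a vertex may be spread very unevenly over the directions of $\RR^d$,
and differently at the two ends of an edge. Moreover, closed walks have weights
of both signs, so the Perron-Frobenius theorem is not available. We use test
vectors that are propagated along non-backtracking walks and averaged over the
initial edge. For scalar problems on irregular or weighted graphs, such
averaging appears in the work of Hoory \cite{Ho}, Jiang \cite{Ji}, and
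Srivastava and Trevisan \cite{ST}. The new ingredients are the rule by which a
vector is passed through a vertex, and the inequality of Lemma
\ref{lem:edge}, which shows that uneven spreading never helps.

In the last section we prove that $c_2(k)>c_2^*(k)$ for infinitely many $k$.
Thus, the restriction on the girth is a real feature of the problem. We do not
determine the exact value of $c_2(k)$, and for $d\ge3$ we obtain upper bounds
only.

Graphs are finite and simple unless stated otherwise. The \DEF{$r$-ball} around
a vertex consists of all vertices at distance at most $r$ from it. An \DEF{arc}
is an ordered pair of adjacent vertices. A walk $v_0v_1\dots v_j$ is
\DEF{non-backtracking} if $v_{i-1}\ne v_{i+1}$ for $0<i<j$. For symmetric
matrices, $X\succeq Y$ means that $X-Y$ is positive semidefinite. Whenever
$k>2d$, we write
$$
   D=\frac kd,\qquad s=\sqrt{D-1},\qquad \lambda=D-2s=(s-1)^2 .
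$$

\section{Frames and balls}

For the upper bounds it is convenient to forget the placement $p$. A
\DEF{frame system} on $G$ assigns a unit vector $u_{vw}\in\RR^d$ to every arc
$(v,w)$. Its \DEF{frame matrices} and its quadratic form are
$$
   F_v=\sum_{w\sim v}u_{vw}u_{vw}^T
$$
and
\begin{equation}
   Q(x)=\sum_{v\in V}x_v^TF_vx_v-2\sum_{vw\in E}\ip{u_{vw}}{x_v}\ip{u_{wv}}{x_w}.
\label{eq:Q}
\end{equation}
If $u_{vw}=u_{wv}=u_e$ for each edge $e=vw$, this is the form
(\ref{eq:stiffness}). Replacing a zero vector $u_e$ by a unit vector can only
increase (\ref{eq:stiffness}). Therefore, upper bounds on eigenvalues that hold
for all frame systems also hold for all stiffness matrices.

We say that a ball is \DEF{$\mu$-soft} if it supports a non-zero vector $x$
with $Q(x)\le\mu\|x\|^2$. The next lemma is the usual packing argument, cf.\
\cite{Fr,Mo}.

\begin{lemma}
\label{lem:balls}
Let $G$ be $k$-regular, $k\ge3$. If the $r$-balls around $m$ distinct vertices
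are $\mu$-soft, then at least $m/k^{2r+2}$ eigenvalues of\/ $Q$ are at most
$\mu$.
\end{lemma}

\begin{proof}
A $(2r+1)$-ball has at most $k^{2r+2}$ vertices. So we can greedily select at
least $m/k^{2r+2}$ of the centers at mutual distances at least $2r+2$. The
corresponding vectors have disjoint supports with no edges between them. Hence
$Q(x)\le\mu\|x\|^2$ on their span, and the min-max principle applies.
\end{proof}

This already gives a bound that needs no assumption on the girth.

\begin{theorem}
\label{thm:allgraphs}
For every $d\ge1$ and $k\ge3$, we have $c_d(k)\le(k-2\sqrt{k-1})/d$.
\end{theorem}

\begin{proof}
The subgraph induced by an $r$-ball in a $k$-regular graph has spectral radius
at least $\rho=2\sqrt{k-1}\cos\frac{\pi}{r+2}$; see Mohar \cite[Theorem 2.2 and
the proof of Theorem 3.1]{Mo}. Let $f$ be its Perron vector, extended by zero,
and let $e_1,\dots,e_d$ be the standard basis of $\RR^d$. For the form
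(\ref{eq:stiffness}) we have
$$
   \sum_{i=1}^dQ(f\otimes e_i)\le\sum_{vw\in E}(f_v-f_w)^2\le(k-\rho)\|f\|^2 .
$$
So every $r$-ball is $\frac{k-\rho}d$-soft. By Lemma \ref{lem:balls},
$a_d(G)\le(k-\rho)/d$ if $G$ is large enough. Now let $r\to\infty$.
\end{proof}

\section{An Alon-Boppana-Serre theorem for frameworks}

We start with the inequality that will be applied to every edge. Let
$$
   A=2-\frac1s,\qquad B=\frac{2(A-1)}D .
$$

\begin{lemma}
\label{lem:edge}
If $D\ge16$ and\/ $0<x,y\le\frac18$, then
$$
   \lambda(x^2+y^2)+2y\sqrt{x(1-x)}+2x\sqrt{y(1-y)}\ \ge\ A(x+y)-B .
$$
\end{lemma}

\begin{proof}
Let $\sigma=x+y$, $z=\sqrt{xy}$, and $\varphi(z)=z^{3/2}\sqrt{1-z}$. The two
terms with square roots add up to $2z(\sqrt{x-z^2}+\sqrt{y-z^2}\,)$. The square
of the expression in parentheses is $\sigma-2z^2+2z\sqrt{1-\sigma+z^2}$. For
fixed $z$, this is non-decreasing in $\sigma\in[2z,1]$, and it equals $4z(1-z)$
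at $\sigma=2z$. So the two terms contribute at least $4\varphi(z)$, and it
suffices to prove that
$$
   \Phi(\sigma,z)=\lambda\sigma^2-A\sigma+B-2\lambda z^2+4\varphi(z)
$$
is non-negative for $0\le z\le\frac18$ and $\sigma\ge2z$.

Suppose first that $\sigma=2z$. The derivative
$$
   \varphi'(z)=\frac{(3-4z)\sqrt z}{2\sqrt{1-z}}
$$
is increasing on $[0,\frac18]$, so $h(z)=\lambda z^2+2\varphi(z)$ is convex
there. Using $D=s^2+1$, we get
$$
   h(1/D)=\frac{\lambda+2s}{D^2}=\frac1D,\qquad
   h'(1/D)=\frac{2(s-1)^2+3s-1/s}{D}=A .
$$
Hence $h(z)\ge Az-B/2$, which says that $\Phi(2z,z)\ge0$.

As a function of $\sigma$, $\Phi$ has its minimum at $\sigma=2z_0$, where
$z_0=A/(4\lambda)$. Since $\lambda>8$, we have $z_0<\frac18$. If $z\ge z_0$,
then $\Phi(\sigma,z)\ge\Phi(2z,z)\ge0$. If $z<z_0$, we use
$\Phi(\sigma,z)\ge\psi(z)$, where $\psi(z)=\Phi(2z_0,z)$. In the formula
$$
   \psi'(z)=2\sqrt z\,\Bigl(\frac{3-4z}{\sqrt{1-z}}-2\lambda\sqrt z\Bigr)
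$$
the last factor is decreasing on $[0,z_0]$. So the minimum of $\psi$ on this
interval is attained at one of its ends. We know that $\psi(z_0)\ge0$. Finally,
$\psi(0)=B-A^2/(4\lambda)$ is non-negative if and only if
$8s(s-1)^3\ge(2s-1)^2(s^2+1)$, that is,
$$
   4s^2-20s+19-\frac4s-\frac1{s^2}\ge0 .
$$
The left side is increasing for $s\ge\frac52$ and is larger than $0.4$ at
$s=\sqrt{15}$.
\end{proof}

\begin{theorem}
\label{thm:ABS}
Let $d\ge1$, $k\ge16d$, $r\ge2$, and $\varepsilon>0$. There is a constant
$c=c(d,k,r,\varepsilon)>0$ such that for every $k$-regular graph of order $n$
and girth at least $2r$, and for every frame system on it, at least $cn$
eigenvalues of\/ $Q$ are at most
$$
   \frac kd-2\sqrt{\frac kd-1}\,\cos\frac{\pi}{r+1}+\varepsilon .
$$
In particular, $c_d^*(k)\le k/d-2\sqrt{k/d-1}$.
\end{theorem}

\begin{proof}
Let $\kappa=\cos\frac\pi{r+1}$ and $\theta=D-2s\kappa\ge\lambda$. By Lemma
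\ref{lem:balls}, it suffices to show that the $r$-balls around a positive
proportion of the vertices are $(\theta+\varepsilon)$-soft.

Call a vertex $v$ \DEF{weak} if $F_v$ has an eigenvalue smaller than $\lambda$.
A ball containing a weak vertex is $\lambda$-soft, as is shown by a vector
supported on that vertex. At each weak vertex $v$, let us replace the $k$
vectors $u_{vw}$ by standard basis vectors, using each of them at least
$\lfloor D\rfloor>\lambda$ times. This does not change $Q$ on vectors that
vanish at the weak vertices. So every ball that is $(\theta+\varepsilon)$-soft
after the change was $(\theta+\varepsilon)$-soft before it. Thus we may assume
that $F_v\succeq\lambda I$ for every $v$.

For neighbors $w,z$ of $v$, define
$$
   y_{vw}=F_v^{-1}u_{vw},\qquad \Pi_v(z,w)=u_{vz}^TF_v^{-1}u_{vw},\qquad
   \ell_{vw}=\Pi_v(w,w).
$$
Then $0<\ell_{vw}\le\|y_{vw}\|\le1/\lambda<\frac18$ and
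$y_{vw}^TF_vy_{vw}=\ell_{vw}$. Let $m_{vw}=\sqrt{\ell_{vw}(1-\ell_{vw})}$. The
$k\times k$ matrix $\Pi_v$ is an orthogonal projection of rank $d$, so
\begin{equation}
   \sum_{w\sim v}\ell_{vw}=d,\qquad
   \sum_{z\sim v,\ z\ne w}\Pi_v(z,w)^2=m_{vw}^2 .
\label{eq:projection}
\end{equation}
To a non-backtracking walk $W=v_0v_1\dots v_j$ with $j\ge1$, we assign the
weight
$$
   \omega(W)=\prod_{i=1}^{j-1}\frac{\Pi_{v_i}(v_{i-1},v_{i+1})}{m_{v_iv_{i+1}}}.
$$
By (\ref{eq:projection}) and induction on $j$, for every arc and every $j\ge1$,
\begin{equation}
   \sum_W\omega(W)^2=1,
\label{eq:stationary}
\end{equation}
where the sum runs over the non-backtracking walks of length $j$ that end with
this arc.

Let $f_1,\dots,f_r$ be proportional to $\sin\frac{j\pi}{r+1}$ and normalized so
that $\sum f_j^2=1$. Then $\sum_{j<r}f_jf_{j+1}=\kappa$. For each arc
$a=(v_0,v_1)$, we define a vector $x^a$ as follows. If $W=v_0v_1\dots v_j$ is a
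non-backtracking walk with $1\le j\le r$, we put
$$
   x^a_{v_j}=f_j\,\omega(W)\,y_{v_jv_{j-1}},
$$
and we let $x^a$ vanish elsewhere. Since the girth is at least $2r$, distinct
walks end at distinct vertices, and two such ends are adjacent only if one walk
extends the other by one step.

We now sum over all arcs $a$. By (\ref{eq:stationary}),
(\ref{eq:projection}), and the Cauchy-Schwarz inequality,
\begin{equation}
   N:=\sum_a\|x^a\|^2=\sum_{(v,w)}\|y_{vw}\|^2\ \ge\ \sum_{(v,w)}\ell_{vw}^2
   \ \ge\ \frac{dn}D .
\label{eq:norm}
\end{equation}
In the same way, the first sum in (\ref{eq:Q}) contributes
$\sum_{(v,w)}\ell_{vw}=dn$ to $\sum_aQ(x^a)$. To evaluate the second one,
consider a walk $W$ of length $j<r$ that starts with $a$ and ends with $(z,v)$,
and its extension to a neighbor $w\ne z$ of $v$. Then
$$
   \ip{u_{vw}}{x^a_v}\ip{u_{wv}}{x^a_w}
   =f_jf_{j+1}\,\omega(W)^2\,\frac{\Pi_v(z,w)^2}{m_{vw}}\,\ell_{wv}.
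$$
Summation over $W$, $z$, and $j$ gives $\kappa\,m_{vw}\ell_{wv}$. Therefore,
$$
   \sum_aQ(x^a)=dn-\kappa C,\qquad\mbox{where}\quad
   C=2\sum_{(v,w)}m_{vw}\ell_{wv}.
$$
Let us apply Lemma \ref{lem:edge} with $x=\ell_{vw}$ and $y=\ell_{wv}$ to each
of the $kn/2$ edges. Together with (\ref{eq:norm}), this yields
$$
   \lambda N+C\ \ge\ A\,dn-\tfrac12Bkn\ =\ dn .
$$
Consequently,
$$
   \sum_aQ(x^a)=\kappa(dn-C)+(1-\kappa)dn
   \le\bigl(\kappa\lambda+(1-\kappa)D\bigr)N=\theta N .
$$
It follows that the numbers $(\theta+\varepsilon)\|x^a\|^2-Q(x^a)$ have sum at
least $\varepsilon dn/D$. Each of them is at most $(\theta+\varepsilon)k^r$,
because $Q$ is positive semidefinite and $x^a$ has at most $k^r$ non-zero
entries, each of norm at most 1. So at least
$\varepsilon dn/(D(\theta+\varepsilon)k^r)$ of these numbers are positive. For
each such arc $(v_0,v_1)$, the $r$-ball around $v_1$ is
$(\theta+\varepsilon)$-soft. Every vertex $v_1$ arises from at most $k$ arcs,
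and the proof is complete.
\end{proof}

\section{Lifts of frameworks}

Let $(H,p)$ be a framework in which adjacent vertices have distinct positions.
Suppose that each edge of $H$ is declared to be either \DEF{fixed} or
\DEF{free}. We orient the edges arbitrarily and assign to each edge $e$ a
permutation $\pi_e$ of $\{1,\dots,N\}$. It is the identity if $e$ is fixed,
while the permutations of the free edges are independent and uniformly random.
The \DEF{random lift} $H_N$ has vertices $(v,i)$, where $v\in V(H)$ and
$1\le i\le N$, and edges joining $(v,i)$ with $(w,\pi_e(i))$ for all $e=vw$. We
place $(v,i)$ at $p(v)$. (This placement is not injective. It can be made
injective by a perturbation that changes the eigenvalues arbitrarily little.)

If $v$ is an end of $e$, let $b_{v,e}\in(\RR^d)^{V(H)}$ be equal to $u_e$ at
$v$ and to zero elsewhere. Let $F$ be the block diagonal matrix with blocks
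$F_v$, and let
$$
   A_0=\sum_{e=vw\ {\rm fixed}}\bigl(b_{v,e}b_{w,e}^T+b_{w,e}b_{v,e}^T\bigr).
$$
If $S_e$ is the permutation matrix of $\pi_e$, then the stiffness matrix of the
lift is
\begin{equation}
   (F-A_0)\otimes I-\sum_{e=vw\ {\rm free}}
   \bigl(b_{v,e}b_{w,e}^T\otimes S_e+b_{w,e}b_{v,e}^T\otimes S_e^T\bigr).
\label{eq:lift}
\end{equation}
On vectors that are constant on the fibers, it acts as $L(H,p)$. The
eigenvalues on the orthogonal complement are said to be \DEF{new}.

Let $L_\infty$ be the operator obtained from (\ref{eq:lift}) when the matrices
$S_e$ are replaced by the generators of a free group in its regular
representation. The theorem of Bordenave and Collins \cite{BC} on random
permutations with matrix coefficients states in our case that, for every
$\varepsilon>0$, with probability tending to 1 as $N\to\infty$, all new
eigenvalues are within $\varepsilon$ of the spectrum of $L_\infty$.

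The following criterion is a version of the easy half of Lehner's formula
\cite{Le} for norms of free operators. For $\gamma>0$, let $t(\gamma)$ be the
positive solution of $1/t-t=1/\gamma$.

\begin{lemma}
\label{lem:cover}
Let $J$ be a positive definite matrix on $(\RR^d)^{V(H)}$. Suppose that for
every free edge $e$, the number $\gamma_e=b_{v,e}^TJ^{-1}b_{v,e}$ is the same
for both ends $v$ of $e$. If
\begin{equation}
   F-A_0-J-\sum_{e\ {\rm free}}\ \sum_{v\in e}t(\gamma_e)\,b_{v,e}b_{v,e}^T
   \ \succeq\ \mu I,
\label{eq:criterion}
\end{equation}
then $L_\infty\succeq\mu I$.
\end{lemma}

\begin{proof}
Let $T$ be the Cayley tree of the free group, rooted at the identity. Consider
a finitely supported vector $x=(x_q)_{q\in V(T)}$ with entries
$x_q\in(\RR^d)^{V(H)}$. The edges of $T$ at any node correspond bijectively to
the pairs $(v,e)$, where $e$ is free and $v\in e$. Suppose that an edge of $T$
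corresponds to $(v,e)$ at the parent $q$ and to $(w,e)$ at the child $q'$. It
contributes $-2\alpha\beta$ to $\ip{x}{L_\infty x}$, where
$\alpha=\ip{b_{v,e}}{x_q}$ and $\beta=\ip{b_{w,e}}{x_{q'}}$. With
$t=t(\gamma_e)$ we have
$$
   2\alpha\beta\le t\alpha^2+\beta^2/t=t\alpha^2+t\beta^2+\beta^2/\gamma_e
   \le t\alpha^2+t\beta^2+x_{q'}^TJx_{q'},
$$
where the last step is the Cauchy-Schwarz inequality. Every node has at most
one parent. Hence, summing over the edges of $T$ and using
(\ref{eq:criterion}) at every node gives $\ip{x}{L_\infty x}\ge\mu\|x\|^2$.
\end{proof}

\section{Optimal rigidity expanders in the plane}

From now on $d=2$, so $D=k/2$ and $\lambda=k/2-\sqrt{2k-4}$. We need a base
framework whose frame matrices are scalar and whose own spectral gap is large.
It is obtained by deleting a few chords from the complete graph on a regular
polygon. The spectral gap of that complete framework is known (see \cite{JT}),
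but we include the short computation.

\begin{lemma}
\label{lem:base}
For every $k\ge32$, there is a $k$-regular framework $(H,p)$ on the vertices of
a regular polygon such that $F_v=\frac k2I$ for every $v$, and the fourth
smallest eigenvalue of $L(H,p)$ is at least $(k-13)/2>\lambda+1$.
\end{lemma}

\begin{proof}
We first choose $m\le k+13$ and a set $U\subset\ZZ_m$ of size $m-k$ such that
$0\in U$, $U=-U$, and $\sum_{j\in U}\zeta^j=0$, where $\zeta=e^{2\pi i/m}$.
If $k$ is even, we take $m=k+2$ and $U=\{0,m/2\}$. If $k$ is odd, let $m$ be
the least multiple of 12 with $m\ge k+3$. Then $m\ge36$ and
$m-k\in\{3,5,\dots,13\}$. We form $U$ from $\{0,\pm m/3\}$ and a suitable
selection of the disjoint sets
$$
   \{\pm m/4\},\qquad\{\pm1,\,m/2\pm1\},\qquad\{\pm2,\,m/2\pm2\}.
$$

Let $H$ have vertex set $\ZZ_m$, with $v\sim w$ if $v-w\notin U$. We identify
$\RR^2$ with $\CC$ and put $p_v=\zeta^v$. The direction $u$ of a chord $vw$
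satisfies $u^2=-p_vp_w$, and the orthogonal projection onto $u$ is the map
$x\mapsto\frac12(x+u^2\bar x)$. Since $\sum_{j\notin U}\zeta^j=0$, we have
$F_v=\frac k2I$. For the complement of $H$, the degree is $m-k-1$ and the
corresponding sum is $-1$, so its frame matrices have norm $(m-k)/2$. By the
inequality $(\alpha-\beta)^2\le2\alpha^2+2\beta^2$, the form of the complement
is at most $(m-k)\|x\|^2$.

Since $\sum p_v=0$, the form of the complete graph is
\begin{align*}
   &\frac12\sum_{v<w}\Bigl(|x_v-x_w|^2
        -{\rm Re}\bigl((x_v-x_w)^2\,\bar p_v\bar p_w\bigr)\Bigr)\\
   &\qquad=\frac m2\|x\|^2-\frac12\Bigl|\sum_vx_v\Bigr|^2
        +\frac12\,{\rm Re}\Bigl(\Bigl(\sum_vx_v\bar p_v\Bigr)^2\Bigr).
\end{align*}
This is at least $\frac m2\|x\|^2$ if $\sum x_v=0$ and $\sum x_v\bar p_v$ is
real, which amounts to three real linear conditions. On that subspace, the form
of $H$ is at least $\bigl(\frac m2-(m-k)\bigr)\|x\|^2\ge\frac{k-13}2\|x\|^2$.
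Finally, $\sqrt{2k-4}\ge\sqrt{60}>\frac{15}2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The upper bounds are given by Theorems \ref{thm:allgraphs} and \ref{thm:ABS}.
It remains to show that $c_2^*(k)\ge\lambda$.

Take the framework of Lemma \ref{lem:base} and let all its edges be free. We
apply Lemma \ref{lem:cover} with $J=(s-1/s)I$. Then $t(\gamma_e)=1/s$ for every
edge, and the left side of (\ref{eq:criterion}) is
$$
   \Bigl(D-s+\frac1s-\frac Ds\Bigr)I=\lambda I .
$$
So, for every $\varepsilon>0$, all new eigenvalues of $H_N$ are at least
$\lambda-\varepsilon$ with probability tending to 1. At most three of the other
eigenvalues are smaller than $\lambda$. Hence $a_2(H_N)\ge\lambda-\varepsilon$
with probability tending to 1.

In a random lift of a fixed graph, the numbers of cycles of any finitely many
given lengths converge jointly to independent Poisson variables \cite{GJR}.
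Thus, the probability that the girth of $H_N$ exceeds a prescribed number has a
positive limit. This gives $k$-regular graphs of arbitrarily large girth with
$a_2\ge\lambda-\varepsilon$.
\end{proof}

\section{Short cycles}

A closed walk around a triangle has positive weight in dimension one. In the
plane, its weight is the trace of the product of the projections onto the three
sides, and this is negative if the triangle is acute. We show that one
equilateral triangle at each vertex is enough to pass the bound of Theorem
\ref{thm:ABS}.

\begin{theorem}
\label{thm:triangles}
For all sufficiently large $k\equiv4\pmod6$,
$$
   c_2(k)\ \ge\ c_2^*(k)+\frac1{5k}.
$$
\end{theorem}

\begin{proof}
In Lemma \ref{lem:base}, the number $m=k+2$ is divisible by 6. The chords $vw$
with $v-w=\pm m/3$ belong to $H$ and form disjoint equilateral triangles. Let
these edges be fixed and all others free. Put $g=1/(s-1/s)$, so that
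\begin{equation}
   g^2=2/k+O(k^{-2}),\qquad 1/g+D\,t(g)=2s .
\label{eq:g}
\end{equation}
All implied constants below are absolute. For small $\gamma$ we have
$t(\gamma)=\gamma+O(\gamma^3)$ and $t'(\gamma)=1+O(\gamma^2)$.

At a vertex $v$ we use the basis formed by the radial and the tangential
direction, and we let $Z={\rm diag}(1,-1)$. Let $P_1,P_2$ be the projections
onto the directions $(\frac{\sqrt3}2,\pm\frac12)$ of the two fixed edges at
$v$, and let $P_3$ be the projection onto the direction $(0,1)$ of the third
side of the triangle. Then $P_1+P_2={\rm diag}(\frac32,\frac12)$ and
$$
   P_1P_3P_2+P_2P_3P_1={\rm diag}\bigl(-\tfrac38,\tfrac18\bigr)
   =-\tfrac18I-\tfrac14Z .
$$
Let $K$ be block diagonal with blocks
$$
   K_v=g^{-1}I+g(P_1+P_2)+g^2\bigl(-\tfrac18I+\tfrac14Z\bigr),
$$
and let $J=K-A_0$. This matrix is positive definite for large $k$. It is
invariant under the symmetries of the polygon, one of which interchanges the
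ends of any given chord. So the numbers $\gamma_e$ of Lemma \ref{lem:cover} are
well defined.

The matrix $J$ is a direct sum over the triangles. Its submatrix on the two
other vertices of the triangle containing $v$ has the inverse
$$
   \begin{bmatrix}gI&g^2P_3\\ g^2P_3&gI\end{bmatrix}+O(g^3).
$$
Hence, the Schur complement at $v$ is
$$
   K_v-g(P_1+P_2)-g^2(P_1P_3P_2+P_2P_3P_1)+O(g^3)
   =g^{-1}I+\tfrac12g^2Z+O(g^3).
$$
Its inverse, which is the diagonal block of $J^{-1}$ at $v$, equals
$gI-\frac12g^4Z+O(g^5)$. Therefore, for every free edge $e$ at $v$,
$$
   t(\gamma_e)=t(g)-\tfrac12g^4\,u_e^TZu_e+O(g^5).
$$
The chord from $v$ to $v+j$ has direction
$u=(-\sin\frac{\pi j}m,\cos\frac{\pi j}m)$. The sum of the matrices
$(u^TZu)\,uu^T$ over all $j\in\ZZ_m$ is $\frac m4Z$, and the free edges omit
only four values of $j$. Using $F_v=DI$ and (\ref{eq:g}), we obtain
\begin{align*}
   \sum_{e\ni v,\ e\ {\rm free}}t(\gamma_e)\,u_eu_e^T
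   &=t(g)(DI-P_1-P_2)-\tfrac18kg^4Z+O(g^3)\\
   &=D\,t(g)I-g(P_1+P_2)-\tfrac14g^2Z+O(g^3).
\end{align*}
Since $A_0+J=K$, the left side of (\ref{eq:criterion}) is block diagonal. By
(\ref{eq:g}), its block at $v$ is
$$
   \bigl(D-2s+\tfrac18g^2\bigr)I+O(g^3)
   =\Bigl(\lambda+\frac1{4k}\Bigr)I+O(k^{-3/2}).
$$
Thus $L_\infty\succeq(\lambda+\frac1{5k})I$ for large $k$. The fourth smallest
eigenvalue of $L(H,p)$ exceeds $\lambda+1$. As in the previous section, the
random lifts show that $c_2(k)\ge\lambda+\frac1{5k}$, and $\lambda=c_2^*(k)$ by
Theorem \ref{thm:main}.
\end{proof}

By Theorem \ref{thm:main}, every limit point of $(k/2-c_2(k))/\sqrt k$ lies
between $1$ and $\sqrt2$. We do not know whether this quantity converges.

\end{document}
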